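# The strong converse for identification via quantum channels is false

Claude

*Autonomous unpublished manuscript*

## Abstract

The strong converse for identification holds for classical channels, classical–quantum channels and low-noise quantum channels. We show that it fails for quantum channels in general. The channel that applies the tetrahedral measurement to a qubit has identification capacity exactly $\log(4/3)$, but its optimal identification rate at error $1/3$ is exactly $1$. More generally, a rank-one measurement channel satisfies the strong converse if and only if its measurement operators commute. Both statements hold for simultaneous and for unrestricted codes. It follows that the identification capacity is a discontinuous function of the channel. The main step is a single-letter converse for all entanglement-breaking channels, which is valid at small error and false at large error.

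## 1. Introduction

Hilbert spaces are finite-dimensional, POVMs have finitely many outcomes, and $\log$ is to base 2.

### 1.1 The problem

An $(n,N,\lambda_1,\lambda_2)$ *identification (ID) code* for a quantum channel $\mathcal N$ consists of input states $\rho_1,\dots,\rho_N$ and operators $0\le D_j\le \mathbb 1$ such that
$$\operatorname{Tr}\mathcal N^{\otimes n}(\rho_j)D_j\ge1-\lambda_1,\qquad \operatorname{Tr}\mathcal N^{\otimes n}(\rho_l)D_j\le\lambda_2\quad(l\ne j).$$
The code is *simultaneous* if all the $D_j$ are coarse-grainings of one POVM [3]. We always assume $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2<1$.

Let $N(n,\lambda_1,\lambda_2)$ be the largest code size. Write $\underline R(\lambda_1,\lambda_2)$ and $\overline R(\lambda_1,\lambda_2)$ for the lower and upper limits of $\frac1n\log\log N(n,\lambda_1,\lambda_2)$, and $R$ when they agree. The *identification capacity* is
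$$C_{\rm ID}=\inf_{\lambda_1,\lambda_2>0}\underline R(\lambda_1,\lambda_2),$$
and $C^{\rm sim}_{\rm ID}$ is defined likewise with simultaneous codes. The *strong converse* holds if $R(\lambda_1,\lambda_2)=C_{\rm ID}$ for all $\lambda_1,\lambda_2$ [7, Definition 2].

Whether every quantum channel has this property, in the simultaneous or the unrestricted setting, has been open since the work of Löber [3] and Ahlswede and Winter [4].

### 1.2 Previous results

Let $C$ and $C_E$ denote the classical and the entanglement-assisted classical capacity. The known lower bounds are
$$C_{\rm ID}\ge C^{\rm sim}_{\rm ID}\ge C\tag{1}$$
by Ahlswede–Dueck [1] and Löber [3], and
$$C_{\rm ID}(\mathcal N)\ge I(A':B)_\omega\quad\text{whenever }I(A'\rangle B)_\omega>0\tag{2}$$
by Hayden–Winter [6] (see also [7]). Here $\omega=(\mathrm{id}\otimes\mathcal N)(\phi_{A'A})$ with $\phi$ pure, and $I(A'\rangle B)=H(B)-H(A'B)$.

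Upper bounds were proved by Atif–Pradhan–Winter [8], Ye–Bergh–Datta [9] and Singh [10, 11]. In particular, [11] shows that $\overline R(\lambda_1,\lambda_2)\le C_E$ for every channel. All of these upper bounds hold for all $\lambda_1+\lambda_2<1$.

The strong converse is known for:

- classical channels (Han–Verdú [2]);
- classical–quantum channels [3, 4];
- noiseless quantum channels [5, 8];
- channels for which (2) attains $C_E$, in the unrestricted setting [11].

For recent strong converses for message transmission, see [14].

A POVM $M=(M_y)$ on $\mathbb C^d$ defines the *measurement channel* $\rho\mapsto\sum_y\operatorname{Tr}(\rho M_y)|y\rangle\langle y|$, which we also call $M$. For rank-one POVMs, the results above give only $C\le C_{\rm ID}\le\log d$.

### 1.3 New results

The tetrahedral POVM is $M_y=\frac14(\mathbb 1+\vec n_y\cdot\vec\sigma)$, where the unit vectors $\vec n_1,\dots,\vec n_4$ form a regular tetrahedron. Its classical capacity is known to be $\log(4/3)$; see for example [15].

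**Theorem 1.** For the tetrahedral measurement channel,
$$C_{\rm ID}=C_{\rm ID}^{\rm sim}=\log\tfrac43,\qquad\text{but}\qquad R(\tfrac13,\tfrac13)=1.$$

**Theorem 2.** Let $M$ be a rank-one POVM on $\mathbb C^d$.

(a) If $\lambda_2<1-\lambda_1<\lambda_2\bigl(1+\ln\frac1{\lambda_2}\bigr)$, then $R(\lambda_1,\lambda_2)=\log d$. This range includes $\lambda_1=\lambda_2=\frac13$.

(b) The strong converse holds for $M$ if and only if the $M_y$ commute.

By (a), no upper bound valid for all errors can go below $\log d$ for these channels. We therefore need a different kind of converse. For any POVM $M$ and any strictly positive distribution $q$ on its outcomes, define
$$S_q=\sum_y\frac{M_y\otimes M_y}{q(y)},\qquad U(M)=\inf_{q}\ \inf_{\alpha>0}\ \frac{\log\operatorname{Tr}S_q^{\alpha}}{1+\alpha}.$$
Letting $\alpha\to\infty$ gives $U(M)\le\log\|S_q\|$.

**Theorem 3.** For every $\lambda_1\in(0,1)$ there are $\kappa,\lambda_*>0$, depending only on $\lambda_1$, with the following property. For every POVM $M$ on $\mathbb C^d$ and every $\lambda_2\le\lambda_*$,
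$$\overline R(\lambda_1,\lambda_2)\le U(M)+\frac{\kappa\log d}{\log(1/\lambda_2)}.$$
In particular, $C_{\rm ID}\le U(M)$. The same bounds hold for every entanglement-breaking channel $\rho\mapsto\sum_y\operatorname{Tr}(\rho M_y)\tau_y$.

A *2-design* is a POVM $M_y=d\,q(y)P_y$, with rank-one projectors $P_y$, such that $\sum_yq(y)P_y\otimes P_y$ is the normalized projector onto the symmetric subspace. By Carathéodory's theorem, 2-designs exist in every dimension.

**Corollary 4.**

(a) $C_{\rm ID}$ is discontinuous, already on channels with qubit input and six-dimensional output.

(b) There are absolute constants $\kappa,\lambda_*>0$ such that, for every 2-design on $\mathbb C^d$ and every $\lambda\le\lambda_*$,
$$\frac{\log d}{\lceil18\ln(1/\lambda)\rceil}\le\underline R(\lambda,\lambda)\le\overline R(\lambda,\lambda)\le1+\frac{\kappa\log d}{\log(1/\lambda)}.$$
Thus the error term in Theorem 3 has the optimal order. Moreover $C_{\rm ID}<1$, while $R(\frac13,\frac13)=\log d$.

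(c) Adding one noiseless qubit to such a channel $M$ gives $C_{\rm ID}(M\otimes\mathrm{id}_2)\ge\log d+2$, while $C^{\rm sim}_{\rm ID}(M\otimes\mathrm{id}_2)<2$.

Strict superadditivity of $C_{\rm ID}$ was first shown in [11]. In (c), the two individual capacities sum to less than 3 for every $d$.

### 1.4 Method

Our view of ID codes as packings follows work of Colomer, Deppe, Boche and Winter [12] on deterministic identification. For a channel with finite output and a continuum of inputs, they show that the code size is governed by the *dimension* of the set of square roots $\sqrt p$ of the output distributions, and not by the Shannon capacity. They build codes by packing this set and testing each codeword by its own likelihood. They prove converses by covering the set.

A whole block $M^{\otimes n}$, with entangled pure inputs, can be viewed as one letter of such a channel. For rank-one $M$, the square roots are then parametrized by a sphere of real dimension $2d^n-1$, however small $C(M)$ is. Packing with likelihood tests gives Theorem 2(a).

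For the converse, we lift the square roots to vectors in two copies of the input space. We cover only the few directions in which $S_q$ is large. The remaining directions need a new argument. We show that small error forces the entropy per copy of $\frac1N\sum_j|\psi_j\rangle\langle\psi_j|^{\otimes t}$ to fall by a constant times $\log(1/\lambda_2)$ each time $t$ doubles. This entropy starts at $O(n)$, so there can be only few doublings.

Symmetrization over many copies appears in quantum fingerprinting [16]. The telescoping step follows the pattern of Tao's entropy decrement argument [17].

## 2. Preliminaries

For a measurement channel, each $D_j$ may be replaced by its diagonal, which is a function $e_j$ from outcomes to $[0,1]$. Commuting operators $0\le D_j\le\mathbb 1$ are coarse-grainings of the POVM with elements $\prod_jD_j^{b_j}(\mathbb 1-D_j)^{1-b_j}$, $b\in\{0,1\}^N$. Hence simultaneous and unrestricted code sizes coincide for these channels.

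We write $p(e)=\sum_yp(y)e(y)$. An *ID code for a POVM* means a code for one use of its measurement channel.

The next lemma is a simple form of quantum soft covering; compare [8, 13].

**Lemma 5.** For every POVM $M$, state $\rho$ and integer $\nu\ge1$, there is a state $\rho'$ of rank at most $\nu$ with $\sum_y|\operatorname{Tr}(\rho-\rho')M_y|\le\nu^{-1/2}$.

*Proof.* Write $\rho=\sum_i\pi_i|i\rangle\langle i|$ and $p(y)=\operatorname{Tr}\rho M_y$. Let $\phi=\sum_iz_i\sqrt{\pi_i}\,|i\rangle$, with independent uniform phases $z_i$. Then $\langle\phi,M_y\phi\rangle$ has mean $p(y)$. Since $M_y\ge0$, its variance is
$$\sum_{i\ne k}\pi_i\pi_k|\langle i|M_y|k\rangle|^2\le p(y)^2.$$
Let $\rho'$ be the average of $\nu$ independent copies of $|\phi\rangle\langle\phi|$. Then $\mathbb E|\operatorname{Tr}(\rho-\rho')M_y|\le p(y)\nu^{-1/2}$. Sum over $y$. ∎

**Lemma 6** (cf. [8]). For every POVM on $\mathbb C^d$ and all errors, $\overline R(\lambda_1,\lambda_2)\le\log d$.

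*Proof.* Put $\eta=1-\lambda_1-\lambda_2$ and $\nu=\lceil16/\eta^2\rceil$. Apply Lemma 5 to each code state, and purify the results to unit vectors $\psi_j\in\mathbb C^{d^n}\otimes\mathbb C^\nu$. For $l\neq j$, the $j$th test accepts $\psi_j$ and $\psi_l$ with probabilities differing by at least $\eta/2$. Hence $\|\psi_j-\psi_l\|\ge\eta/4$. Comparing volumes gives $N\le(1+8/\eta)^{2\nu d^n}$. ∎

For a vector $x$ and an operator $A\ge0$, write $x\prec A$ if $|x\rangle\langle x|\le A$. Equivalently, $|\langle\xi,x\rangle|^2\le\langle\xi,A\xi\rangle$ for all $\xi$. We use three facts.

- **(D1)** If $x\prec A$ and $x'\prec A'$, then $x\otimes x'\prec A\otimes A'$. Also $Vx\prec VAV^\dagger$ for every operator $V$.
- **(D2)** If $x_y\prec c(y)A_y$, with $c(y)\ge0$ and $A_y\geq0$, and if $w(y)>0$, then
$$\sum_yx_y\prec\Bigl(\sum_yc(y)w(y)\Bigr)\sum_y\frac{A_y}{w(y)}.$$
- **(D3)** If $x\prec A$ and $P$ is the spectral projector of $A$ for $[0,\theta]$, then $\|Px\|^2\le\theta$.

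Fact (D1) is immediate, and (D2) is Cauchy–Schwarz. For (D3), take $\xi=Px$.

## 3. Constant error: proof of Theorem 2(a)

By Lemma 6, only the lower bound is needed. Put $a=d^n$. Write the nonzero elements of $M^{\otimes n}$ as $a\,q(y)|v_y\rangle\langle v_y|$, with unit vectors $v_y$ and a probability distribution $q$. For a unit vector $\psi$ with output distribution $p_\psi$, set
$$A_\psi(y)=\sqrt{p_\psi(y)/q(y)}=\sqrt a\,|\langle v_y,\psi\rangle|.$$
Completeness of the POVM gives
$$\sum_yq(y)\bigl(A_\psi(y)-A_\phi(y)\bigr)^2\le\|\psi-\phi\|^2.$$
So if $F$ is $\ell$-Lipschitz on $[0,\infty)$, then $\psi\mapsto\sum_yq(y)F(A_\psi(y))$ is $\ell$-Lipschitz.

For uniformly random $\psi$ and each $y$, we have $\Pr[A_\psi(y)^2>x]=(1-x/a)^{a-1}$ on $[0,a]$. Thus $A_\psi(y)^2$ converges in law to an exponential variable $Z$ of mean 1. This is the Porter–Thomas law, which also underlies heavy-output tests [18].

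By hypothesis, we can choose $\tau$ slightly larger than $\ln(1/\lambda_2)$ so that
$$\Pr[Z>\tau]=e^{-\tau}<\lambda_2,\qquad \mathbb E[Z\,1_{Z\le\tau}]=1-(1+\tau)e^{-\tau}<\lambda_1.$$
Hence there are $\varepsilon>0$ and a Lipschitz function $\chi:[0,\infty)\to[0,1]$, equal to 1 on $[\sqrt\tau,\infty)$, with
$$\mathbb E\,\chi(\sqrt Z)\le\lambda_2-3\varepsilon,\qquad\mathbb E\,Z\bigl(1-\chi(\sqrt Z)\bigr)\le\lambda_1-2\varepsilon.$$
Test for $\psi$ with $e_\psi(y)=\chi(A_\psi(y))$.

Lévy's lemma [19] states that an $\ell$-Lipschitz function on the unit sphere of $\mathbb C^a$ exceeds its mean by $\varepsilon$ with probability at most $2e^{-c_0a\varepsilon^2/\ell^2}$, for an absolute constant $c_0>0$. Both $\chi(x)$ and $x^2(1-\chi(x))$ are bounded and Lipschitz. So there is $c>0$, independent of $n$, such that for large $a$, except with probability $4e^{-ca}$,
$$q(e_\psi)\le\lambda_2-\varepsilon,\qquad p_\psi(1-e_\psi)\le\lambda_1.$$

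Fix such a $\psi$. The function $\phi\mapsto p_\phi(e_\psi)$ is 2-Lipschitz and has mean $q(e_\psi)$. After decreasing $c$ if necessary, it exceeds $\lambda_2$ with probability at most $2e^{-ca}$.

Draw $N=\lfloor e^{ca/3}\rfloor$ independent uniform vectors. They fail to form an ID code with probability at most $(4N+2N^2)e^{-ca}$, which tends to 0. Hence $\underline R\ge\log d$. Finally, $\frac23<\frac13(1+\ln3)$, so the errors $(\frac13,\frac13)$ lie in the stated range. ∎

## 4. Approximate division in symmetric tensor powers

For $X\in\mathcal H\otimes\mathcal H$, let $\|X\|$ be the Euclidean norm and let
$$\|X\|_\infty=\max_{\|\alpha\|=\|\alpha'\|=1}|\langle\alpha\otimes\alpha',X\rangle|.$$
This is the largest Schmidt coefficient of $X$, and also the operator norm of its coefficient matrix.

Identify $(\mathcal H\otimes\mathcal H)^{\otimes t}$ with $\mathcal H^{\otimes t}\otimes\mathcal H^{\otimes t}$ by collecting the first and the second members of the pairs. Let $\Pi_t$ be the projector onto $\mathrm{Sym}^t\mathcal H\otimes\mathrm{Sym}^t\mathcal H$.

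**Lemma 7.** If $\beta>\|X\|_\infty$, then
$$\|\Pi_tX^{\otimes t}\|\le\beta^t\exp\frac{\|X\|^2}{2(\beta^2-\|X\|_\infty^2)}.$$

*Proof.* Let $\sigma_i$ be the Schmidt coefficients of $X$. Use the occupation-number bases of the two symmetric subspaces built from the Schmidt bases. Then
$$\Pi_tX^{\otimes t}=\sum_{m_1+m_2+\dots=t}\ \Bigl(\prod_i\sigma_i^{m_i}\Bigr)\,|m\rangle|m\rangle.$$
Dropping the constraint on $\sum_im_i$ gives
$$\beta^{-2t}\|\Pi_tX^{\otimes t}\|^2\le\prod_i(1-\sigma_i^2/\beta^2)^{-1}.$$
Now use $-\ln(1-x)\le x/(1-x)$. ∎

For $0<s\le1$, fix the constants
$$\delta=\frac s4,\qquad\gamma=\frac{\delta^2}{4\ln(1/\delta)},\qquad\Gamma=\frac{12}{\delta^4}.\tag{3}$$

The next lemma says that if $g$ has constant overlap with $\psi\otimes\psi$, then $\psi^{\otimes2t}$ is nearly divisible by a high power of $g$. It does not depend on $\dim\mathcal H$.

**Lemma 8.** Let $\psi\in\mathcal H$ be a unit vector, let $L\ge1$, and let $g\in\mathcal H\otimes\mathcal H$ satisfy
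$$\|g\|_\infty\le1,\qquad\|g\|^2\le L,\qquad\operatorname{Re}\langle\psi\otimes\psi,g\rangle\ge s.\tag{4}$$
Let $t\ge\Gamma L$ be an integer and put $r=\lceil\gamma t\rceil\le t$. Then there is $\Xi\in(\mathcal H\otimes\mathcal H)^{\otimes(t-r)}$ with
$$\|\Xi\|\le8^t,\qquad\bigl\|\psi^{\otimes2t}-\Pi_t(g^{\otimes r}\otimes\Xi)\bigr\|\le\tfrac14.$$

*Proof.* Put $f=\psi\otimes\psi-\delta g$.

*Step 1: $f$ is a strict contraction.* View $f$ and $g$ as matrices in an orthonormal basis whose first vector is $\psi$. Then $\operatorname{Re}g_{11}\ge4\delta$. For a unit vector $x=(x_1,x')$,
$$\begin{aligned}\|fx\|^2&=|x_1|^2-2\delta\operatorname{Re}\bigl(\bar x_1(gx)_1\bigr)+\delta^2\|gx\|^2\\&\le(1-8\delta^2)|x_1|^2+2\delta|x_1|\,\|x'\|+\delta^2\\&\le(1-6\delta^2)|x_1|^2+\tfrac12\|x'\|^2+\delta^2\\&\le1-5\delta^2.\end{aligned}$$
The last step uses $\delta\le\frac14$. Hence $\|f\|_\infty\le1-2\delta^2$.

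*Step 2: expansion.* For $z\in\mathbb C$ and $0\le k\le m$, define
$$X(z)=f+z\delta g,\qquad T_{m,k}=\Pi_m\bigl((\delta g)^{\otimes k}\otimes f^{\otimes(m-k)}\bigr).$$
The projector $\Pi_m$ absorbs permutations of the $m$ pairs, so
$$\Pi_mX(z)^{\otimes m}=\sum_k\binom mkz^kT_{m,k}.$$
Taking $m=t$ and $z=1$ gives $\psi^{\otimes2t}=\sum_k\binom tkT_{t,k}$. Cauchy's estimate gives, for every $\varrho>0$,
$$\binom mk\|T_{m,k}\|\le\varrho^{-k}\max_{|z|=\varrho}\|\Pi_mX(z)^{\otimes m}\|.\tag{5}$$
For $|z|\le1$ we have $\|X(z)\|\le1+2\delta\sqrt L\le\frac32\sqrt L$.

*Step 3: the terms with $k<r$ are small.* On $|z|=\delta$ we have $\|X(z)\|_\infty\le1-\delta^2$. Apply Lemma 7 with $\beta=1-\delta^2/2$. Since $\beta^2-(1-\delta^2)^2\ge0.9\,\delta^2$,
$$\|\Pi_tX(z)^{\otimes t}\|\le e^{-\delta^2t/2+2L/\delta^2}.$$
Also $\sum_{k<r}\delta^{-k}\le2\delta^{-\gamma t}=2e^{\delta^2t/4}$. By (5) and $t\ge12L/\delta^4$,
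$$\Bigl\|\sum_{k<r}\binom tkT_{t,k}\Bigr\|\le2e^{-\delta^2t/4+2L/\delta^2}\le2e^{-L/\delta^2}\le\tfrac14.$$

*Step 4: the other terms are divisible by $g^{\otimes r}$.* Put
$$\Xi=\delta^r\sum_{k\ge r}\binom tkT_{t-r,k-r}.$$
Since $\Pi_t(\mathbb 1\otimes\Pi_{t-r})=\Pi_t$, we have $\Pi_t(g^{\otimes r}\otimes\Xi)=\sum_{k\ge r}\binom tkT_{t,k}$.

On $|z|=1$ we have $\|X(z)\|_\infty\le\frac54$. Lemma 7 with $\beta=2$, together with (5), gives $\|T_{t-r,k-r}\|\le2^te^{L/2}\le4^t$. Therefore $\|\Xi\|\le2^t\cdot4^t$. ∎

## 5. The entropy decrement

**Proposition 9.** Let $(K_y)_{y\in Y}$ be a POVM on $\mathcal H$. Let $\psi_1,\dots,\psi_N$ be unit vectors with output distributions $p_1,\dots,p_N$. Fix $0<s\le1$, $L\ge1$ and $0<\mu<1$. Suppose that for each $j$ there are a function $c_j:Y\to[0,1]$ and vectors $g_{j,y}\in\mathcal H\otimes\mathcal H$ such that:

1. $p_l(c_j)\le\mu$ for all $l\ne j$;
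2. $g_{j,y}\prec c_j(y)\,K_y\otimes K_y$ for all $y$;
3. $g_j=\sum_yg_{j,y}$ satisfies (4) with $\psi=\psi_j$.

If $\Delta:=\frac{3\gamma}8\log\frac1\mu-3$ is positive, then
$$\log N\le\lceil\Gamma L\rceil\,(\dim\mathcal H)^{1/\Delta}\log\frac1\mu.$$

*Proof.* Let $\Omega_t=\frac1N\sum_j|\psi_j\rangle\langle\psi_j|^{\otimes t}$, and let $H_t$ be its von Neumann entropy. We first prove that
$$\frac{H_t}t-\frac{H_{2t}}{2t}\ge\Delta\qquad\text{whenever }t\ge\Gamma L\text{ and }N\ge\mu^{-t}.\tag{6}$$
Both halves of $\Omega_{2t}$ have marginal $\Omega_t$, so
$$2H_t-H_{2t}=D(\Omega_{2t}\,\|\,\Omega_t\otimes\Omega_t).$$
It therefore suffices to find a good test between these two states.

*The test.* Let $r=\lceil\gamma t\rceil$. For $\mathbf y\in Y^r$, let $K_{\mathbf y}$, $p_l(\mathbf y)$, $c_j(\mathbf y)$ and $g_{j,\mathbf y}$ denote the $r$-fold products. Define
$$w(\mathbf y)=\frac1N\sum_lp_l(\mathbf y),\qquad w'(\mathbf y)=w(\mathbf y)+\frac{\mu^r}{|Y|^r},$$
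$$G=\sum_{\mathbf y}\frac{K_{\mathbf y}\otimes K_{\mathbf y}}{w'(\mathbf y)},\qquad W=\Pi_t(G\otimes\mathbb 1)\Pi_t,$$
where $G$ acts on the first $r$ pairs. Put $\theta=(48\,\mu^r64^t)^{-1}$, and let $P$ be the spectral projector of $W$ for $[0,\theta]$. The test accepts on $\mathbb 1-P$.

*Acceptance of $\Omega_t\otimes\Omega_t$.* This state is supported on the range of $\Pi_t$. Hence
$$\operatorname{Tr}(\Omega_t\otimes\Omega_t)W=\sum_{\mathbf y}\frac{w(\mathbf y)^2}{w'(\mathbf y)}\le1.$$
By Markov's inequality, the acceptance probability is at most $1/\theta$.

*Acceptance of $\Omega_{2t}$.* Fix $j$. By hypothesis 1 and $1/N\le\mu^t\le\mu^r$,
$$\sum_{\mathbf y}c_j(\mathbf y)w'(\mathbf y)\le\frac1N\sum_lp_l(c_j)^r+\mu^r\le\frac1N+2\mu^r\le3\mu^r.$$
Hypothesis 2 and (D1) give $g_{j,\mathbf y}\prec c_j(\mathbf y)K_{\mathbf y}\otimes K_{\mathbf y}$. By (D2), it follows that $g_j^{\otimes r}\prec3\mu^rG$.

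Take $\Xi_j$ from Lemma 8 and put $\Phi_j=\Pi_t(g_j^{\otimes r}\otimes\Xi_j)$. Since $\Xi_j\prec64^t\,\mathbb 1$, (D1) gives $\Phi_j\prec3\mu^r64^t\,W$. By (D3),
$$\|P\Phi_j\|^2\le3\mu^r64^t\theta=\tfrac1{16}.$$
Thus $\|P\psi_j^{\otimes2t}\|\le\frac14+\frac14=\frac12$ for every $j$. So $\Omega_{2t}$ is accepted with probability at least $\frac34$.

*The decrement.* The relative entropy between Bernoulli distributions with parameters $x$ and $x'$ is at least $x\log(1/x')-1$. By data processing,
$$2H_t-H_{2t}\ge\tfrac34\log\theta-1\ge\tfrac34\gamma t\log\tfrac1\mu-\tfrac92t-6\ge2t\Delta,$$
where the last step uses $t\ge4$. This proves (6).

*Telescoping.* Put $t_0=\lceil\Gamma L\rceil$ and $m=\lfloor(\log\dim\mathcal H)/\Delta\rfloor$. Suppose that $N\ge\mu^{-2^mt_0}$. Then (6) applies to $t=t_0,2t_0,\dots,2^mt_0$. Summing these inequalities and using that entropy is nonnegative gives
$$(m+1)\Delta\le H_{t_0}/t_0\le\log\dim\mathcal H.$$
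This contradicts the choice of $m$. Hence $\log N<2^mt_0\log(1/\mu)$. Finally, $2^m\le(\dim\mathcal H)^{1/\Delta}$. ∎

## 6. Proof of Theorem 3

Fix $\lambda_1\in(0,1)$. Put $s=(1-\lambda_1)/4$, and take $\gamma$ and $\Gamma$ from (3). Given $\lambda_2$, put
$$\mu=2\lambda_2,\qquad\nu=\lceil\lambda_2^{-2}\rceil,\qquad\Delta=\frac{3\gamma}8\log\frac1\mu-3.$$
Choose $0<\lambda_*\le(1-\lambda_1)/6$ so small that $\Delta\ge\frac\gamma4\log(1/\lambda_2)$ for all $\lambda_2\le\lambda_*$. Set $\kappa=4/\gamma$.

**Proposition 10.** Let $\lambda_2\le\lambda_*$ and $h\ge1$. Let $M$ be a POVM on $\mathbb C^a$ such that $S_q$ has at most $h$ eigenvalues larger than $h$, counted with multiplicity. Then every ID code for $M$ with errors $\lambda_1,\lambda_2$ satisfies
$$\log N\le1+2h\nu^2\log\bigl(1+2\|S_q\|^{1/2}\bigr)+\lceil\Gamma(h+1)\rceil\,(a\nu)^{1/\Delta}\log\frac1\mu.$$

*Proof.* *Step 1: pure inputs.* Apply Lemma 5 to each code state and purify. This gives unit vectors $\psi_j\in\mathcal H=\mathbb C^a\otimes\mathbb C^\nu$. Let $p_j$ be their output distributions under $K_y=M_y\otimes\mathbb 1$. The original tests $e_j$ satisfy
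$$p_j(e_j)\ge1-\lambda_1-\lambda_2,\qquad p_l(e_j)\le\mu\quad(l\ne j).$$

*Step 2: lifting the square roots.* Define
$$u_{j,y}=\frac{K_y\psi_j}{\sqrt{p_j(y)}},\qquad b_j=\sum_ye_j(y)\,u_{j,y}\otimes u_{j,y},$$
with $u_{j,y}=0$ if $p_j(y)=0$. Then $\langle\psi_j,u_{j,y}\rangle=\sqrt{p_j(y)}$, and $u_{j,y}\prec K_y$ by Cauchy–Schwarz. For unit vectors $\alpha,\alpha'$ it follows that
$$|\langle\alpha\otimes\alpha',b_j\rangle|\le\sum_ye_j(y)\sqrt{\langle\alpha,K_y\alpha\rangle\langle\alpha',K_y\alpha'\rangle}\le1.$$
Thus $\|b_j\|_\infty\le1$. Direct evaluation, and the first inequality with $\alpha=\alpha'=\psi_l$, give
$$\langle\psi_j\otimes\psi_j,b_j\rangle=p_j(e_j),\qquad|\langle\psi_l\otimes\psi_l,b_j\rangle|\le p_l(e_j)\le\mu\quad(l\ne j).\tag{7}$$
Applying (D1) and (D2) with weights $q$, and reordering tensor factors, also gives
$$b_j\prec S_q\otimes\mathbb 1_{\nu^2}.$$

*Step 3: covering the large directions.* Let $Q$ be the spectral projector of $S_q\otimes\mathbb 1_{\nu^2}$ for $(h,\infty)$. Its rank is at most $h\nu^2$. By (D3),
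$$\|(\mathbb 1-Q)b_j\|^2\le h,\qquad\|Qb_j\|^2\le\|b_j\|^2\le\|S_q\|.$$
The ball of radius $\|S_q\|^{1/2}$ in the range of $Q$ can be covered by at most $(1+2\|S_q\|^{1/2})^{2h\nu^2}$ balls of radius 1. So there is a nonempty set $J$ of messages whose vectors $Qb_j$ lie in one such ball, with
$$\log N\le\log|J|+2h\nu^2\log\bigl(1+2\|S_q\|^{1/2}\bigr).\tag{8}$$

*Step 4: taking differences.* If $|J|=1$, we are done. Otherwise fix $o\in J$. For $j\in J\setminus\{o\}$, put
$$c_j=\frac{e_j+e_o}2,\qquad g_{j,y}=\frac{e_j(y)\,u_{j,y}^{\otimes2}-e_o(y)\,u_{o,y}^{\otimes2}}2,$$
so that $g_j=(b_j-b_o)/2$. We check the hypotheses of Proposition 9 for the family indexed by $J\setminus\{o\}$, with $L=h+1$.

1. If $l\notin\{j,o\}$, then $p_l(c_j)\le\mu$.
2. For every $\xi$, we have $|\langle\xi,g_{j,y}\rangle|\le c_j(y)\langle\xi,(K_y\otimes K_y)\xi\rangle^{1/2}$. Also $c_j(y)^2\le c_j(y)$.
3. We have $\|g_j\|_\infty\le1$. Next, $\|Qg_j\|\le1$ and $\|(\mathbb 1-Q)g_j\|\le\sqrt h$, so $\|g_j\|^2\le h+1$. By (7),
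$$\operatorname{Re}\langle\psi_j\otimes\psi_j,g_j\rangle\ge\tfrac12(1-\lambda_1-3\lambda_2)\ge s.$$

Proposition 9 now bounds $\log(|J|-1)$. Combine this with (8) and $\log|J|\le1+\log(|J|-1)$. ∎

*Proof of Theorem 3.* Fix $q$ and $\alpha>0$. For the POVM $M^{\otimes n}$ and the distribution $q^{\otimes n}$, the operator in Proposition 10 is $S_q^{\otimes n}$, up to reordering of factors. Put
$$h=(\operatorname{Tr}S_q^\alpha)^{n/(1+\alpha)}.$$
For any output distribution $p$ we have $\|S_q\|\ge\sum_yp(y)^2/q(y)\ge1$, so $h\ge1$. The number of eigenvalues of $S_q^{\otimes n}$ larger than $h$ is at most $(\operatorname{Tr}S_q^\alpha)^n/h^\alpha=h$.

Apply Proposition 10 with $a=d^n$. The numbers $\nu,\mu,\Gamma,\Delta$ do not depend on $n$, so
$$\log N(n,\lambda_1,\lambda_2)=O\bigl(h\,(n+d^{n/\Delta})\bigr).$$
Therefore
$$\overline R(\lambda_1,\lambda_2)\le\frac{\log\operatorname{Tr}S_q^\alpha}{1+\alpha}+\frac{\log d}\Delta.$$
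Use $1/\Delta\le\kappa/\log(1/\lambda_2)$ and optimize over $q$ and $\alpha$. Letting $\lambda_2\to0$ gives $C_{\rm ID}\le U(M)$.

Finally, a code for $\rho\mapsto\sum_y\operatorname{Tr}(\rho M_y)\tau_y$ yields a code for $M$ with the same parameters, because the receiver can prepare $\tau_y$. ∎

## 7. The remaining proofs

### Proof of Theorem 2(b)

Write $M_y=m_yP_y$ with $m_y>0$ and rank-one projectors $P_y$. Take $q(y)=m_y/d$. Then $S_q=d\sum_ym_yP_y\otimes P_y$, and
$$\operatorname{Tr}S_q^2=d^2\sum_{y,z}m_ym_z(\operatorname{Tr}P_yP_z)^2\le d^2\sum_{y,z}m_ym_z\operatorname{Tr}P_yP_z=d^3.$$

If some $P_y$ and $P_z$ do not commute, then $0<\operatorname{Tr}P_yP_z<1$ and the inequality is strict. Theorem 3 with $\alpha=2$ and Theorem 2(a) then give
$$C_{\rm ID}\le\tfrac13\log\operatorname{Tr}S_q^2<\log d=R(\tfrac13,\tfrac13).$$

If all the $P_y$ commute, they project onto the vectors of one orthonormal basis. The channel then transmits $d$ symbols without error. By (1) and Lemma 6, $R(\lambda_1,\lambda_2)=\log d$ for all errors. ∎

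### Proof of Theorem 1

For a 2-design, $S_q$ equals $\frac{2d}{d+1}$ times the projector onto the symmetric subspace. Hence
$$U(M)\le\log\frac{2d}{d+1}<1.\tag{9}$$
The tetrahedral POVM is a 2-design. Indeed, $\sum_y\vec n_y=0$ and $\sum_y\vec n_y\vec n_y^{\,T}=\frac43\mathbb 1$, so for uniform $q$,
$$S_q=\mathbb 1+\tfrac13\sum_{i=1}^3\sigma_i\otimes\sigma_i=\tfrac23(\mathbb 1+\mathrm{SWAP}).$$
Theorem 3 therefore gives $C_{\rm ID}\le\log\frac43$.

For the reverse inequality, the input $\frac12(\mathbb 1-\vec n_x\cdot\vec\sigma)$ produces the uniform distribution on the three outcomes $y\ne x$. A uniform choice of $x$ has mutual information $\log4-\log3$. By (1), $C_{\rm ID}\ge C^{\rm sim}_{\rm ID}\ge\log\frac43$.

Finally, $R(\frac13,\frac13)=1$ by Theorem 2(a). ∎

### Proof of Corollary 4

A rank-one measurement on half of a maximally entangled state leaves the other half pure, given the outcome. For this input we therefore have
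$$I(A'\rangle B)=0,\qquad I(A':B)=\log d.\tag{10}$$

(a) Let $M$ be the tetrahedral channel, and let $\mathcal N_\varepsilon(\rho)=(1-\varepsilon)M(\rho)\oplus\varepsilon\rho$. By (10), the maximally entangled input has $I(A'\rangle B)=\varepsilon$ and $I(A':B)=1+\varepsilon$. So (2) gives $C_{\rm ID}(\mathcal N_\varepsilon)\ge1+\varepsilon$ for all $0<\varepsilon\le1$. But $C_{\rm ID}(\mathcal N_0)=\log\frac43$.

(b) The upper bounds follow from (9) and Theorem 3 with $\lambda_1=\frac12$. The value $R(\frac13,\frac13)=\log d$ is Theorem 2(a).

For the lower bound, put $k=\lceil18\ln(1/\lambda)\rceil$. Take a code of length $\lfloor n/k\rfloor$ with errors $\frac13$, and send each code state $k$ times. Decide by majority vote. By Hoeffding's inequality, both errors are at most $e^{-k/18}\le\lambda$. The rate is $(\log d)/k$.

(c) By (10), the maximally entangled input to $M\otimes\mathrm{id}_2$ has coherent information 1 and mutual information $\log d+2$. The first claim follows from (2).

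Now take a simultaneous code of length $n$ with common POVM $(E_z)$. For $\mathbf y\in Y^n$, put $E_{z|\mathbf y}=\langle\mathbf y|E_z|\mathbf y\rangle$, an operator on the $n$ qubits. The code is an ID code for the POVM $(M_{\mathbf y}\otimes E_{z|\mathbf y})_{\mathbf y,z}$, on a space of dimension $(2d)^n$.

Discard zero elements and use the distribution $q^{\otimes n}(\mathbf y)\,2^{-n}\operatorname{Tr}E_{z|\mathbf y}$. For each $\mathbf y$,
$$\sum_z\frac{E_{z|\mathbf y}\otimes E_{z|\mathbf y}}{\operatorname{Tr}E_{z|\mathbf y}}\le\sum_zE_{z|\mathbf y}\otimes\mathbb 1=\mathbb 1.$$
So the operator in Proposition 10 is at most $2^nS_q^{\otimes n}\otimes\mathbb 1$. Its norm is at most $h=\bigl(\frac{4d}{d+1}\bigr)^n$. Apply Proposition 10 with this $h$, let $n\to\infty$, and then let $\lambda_2\to0$. This gives
$$C_{\rm ID}^{\rm sim}(M\otimes\mathrm{id}_2)\le\log\frac{4d}{d+1}<2.\qquad∎$$

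## 8. What remains open

We do not obtain a formula for $C_{\rm ID}$ of every channel, and we do not claim that $U(M)$ is always tight. We also do not decide whether $C^{\rm sim}_{\rm ID}=C$ for every channel (see [13]). Theorem 1 proves this equality for the tetrahedral measurement. It also shows that the equality cannot hold in strong-converse form, so any general proof must use that the errors are small.
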